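\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ha}{{\mathcal H}^{N-1}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\title[Uniqueness for a polymer crystal growth model]{Uniqueness and optimal initial sets for a polymer crystal growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a front moving with normal velocity $\bar g(v)$, where the temperature $v$ solves a heat equation with a source on the front. Cardaliaguet, Ley and Monteillet constructed global solutions under an interior ball condition and left uniqueness open. We prove uniqueness, in every dimension and for all times, when $\bar g$ is of class $\mathcal C^{1,\beta}$ with $\beta>1/2$, and also for Baire-generic Lipschitz $\bar g$. We replace the interior ball condition by one which is necessary and sufficient for existence, and we find the optimal modulus of continuity of $v$. Uniqueness rests on a one-sided, almost Lipschitz estimate in time for the temperature, which allows us to integrate by parts along trajectories.
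\end{abstract}

\maketitle

\section{Introduction}

We consider, in dimension $N\ge1$, the system
\begin{equation}\label{system}
\left\{\begin{array}{ll}
u_t=\bar g(v)|Du| & \text{in }\R^N\times(0,T),\\
v_t-\Delta v+\kappa\bar g(v)\,\Ha\lfloor\{u(\cdot,t)=0\}=0 & \text{in }\R^N\times(0,T),\\
u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0 & \text{in }\R^N.
\end{array}\right.
\end{equation}
It describes a polymer crystal $K(t)=\{u(\cdot,t)\ge0\}$ which grows at a speed determined by the temperature $v$ and exchanges latent heat along its boundary \cite{bcs,fv}.

Friedman and Vel\'azquez \cite{fv} proved existence and uniqueness of smooth solutions for a short time. Since the front may develop corners and change its topology, global solutions have to be weak. They were constructed by Su and Burger \cite{sb} for $N=2$, and by Cardaliaguet, Ley and Monteillet \cite{clm} for all $N$. Their uniqueness is stated as an open problem in \cite{clm}, including for $N=2$, and we know of no later result on it. Uniqueness is known for less singular couplings, namely dislocation dynamics and a Fitzhugh--Nagumo system whose heat source is a bounded function \cite{acm,bclm,blm}. There the difference of two velocities is bounded by a multiple of the distance $\delta$ between the fronts. This fails for \eqref{system}: delaying the collision of two flat fronts by $\delta$ changes the temperature by an amount of order $\sqrt\delta$.

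We use the notion of solution of \cite{clm}, together with a weaker one which allows $v$ to be discontinuous at time $0$.

\begin{Definition}
A \emph{bounded solution} of \eqref{system} is a pair $(u,v)$ of bounded functions on $\R^N\times[0,T]$ such that:
\begin{itemize}
\item $v$ is continuous for $t>0$, and $v(\cdot,t)\to v(\cdot,0)=v_0$ in $L^1_{loc}$ as $t\to0$;
\item $u$ is a uniformly continuous viscosity solution of the first equation, with $u(\cdot,0)=u_0$ and $\int_0^T\Ha(\{u(\cdot,t)=0\})\,dt<\infty$;
\item the second equation holds in the sense of distributions.
\end{itemize}
It is a \emph{solution} if, in addition, $v$ is uniformly continuous on $\R^N\times[0,T]$.
\end{Definition}

Our standing assumptions, called {\bf (A)}, are the following.
\begin{itemize}
\item[{\bf (A1)}] $\kappa\in\R$, and $\bar g:\R\to[A,B]$ is Lipschitz continuous, with $0<A\le B$.
\item[{\bf (A2)}] $v_0$ is bounded and uniformly continuous.
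\item[{\bf (A3)}] $u_0$ is bounded and uniformly continuous, $K_0=\{u_0\ge0\}$ is compact and nonempty, and $\{u_0=0\}=\partial\{u_0>0\}$.
\end{itemize}
We say that {\bf (A$^+$)} holds if moreover $u_0$ and $v_0$ are Lipschitz continuous and $K_0$ is a union of closed balls of a fixed positive radius. Set
$$\omega(\rho)=\rho\log(e+1/\rho).$$
The main theorem of \cite{clm} gives, under {\bf (A$^+$)}, a solution whose temperature has modulus $C\omega(\rho)$ in space and $Ch^{1/2}(1+|\log h|)$ in time.

To state our condition on $K_0$, let $d=\dist(\cdot,K_0)$, $\Sigma(\rho)=\{0<d\le\rho\}$ and
$$\theta(\rho)=\sup_{0<r\le\rho}\ \sup_{x\in\R^N}\ r^{-N/2}\,\big|\Sigma(r)\cap B(x,\sqrt r)\big| .$$
The function $\theta$ is nondecreasing and bounded by $|B(0,1)|$. The condition is
\begin{equation}\label{thin}\tag{T}
\theta(0^+)=0 .
\end{equation}
It holds if $\partial K_0$ is contained in finitely many Lipschitz graphs, which is the case under {\bf (A$^+$)} by \cite[Proposition 2.15]{clm}. It also holds for fractal sets such as the von Koch snowflake.

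\begin{Theorem}\label{main}
Assume {\bf (A)} and let $T>0$.
\begin{itemize}
\item[(i)] System \eqref{system} has a bounded solution. Every bounded solution satisfies $|v|\le C$ and, for $x,y\in\R^N$ and $0<s\le t\le T$,
$$|v(x,t)-v(y,s)|\le C\,\omega\Big(\frac{|x-y|}{\sqrt t}\Big)+C\Big(\frac{t-s}{t}\Big)^{1/2},$$
with $C$ independent of $u_0$.
\item[(ii)] If \eqref{thin} holds, every bounded solution is a solution. If \eqref{thin} fails and $\kappa\ne0$, there is no solution.
\item[(iii)] If \eqref{thin} holds and $\bar g\in\mathcal C^{1,\beta}_{loc}(\R)$ for some $\beta\in(1/2,1]$, then \eqref{system} has exactly one solution.
\item[(iv)] If $v_0$ is Lipschitz continuous and $\partial K_0$ is contained in finitely many Lipschitz graphs, then every solution satisfies, with $C$ depending on the data and $T$,
$$|v(x,t)-v(y,s)|\le C\,\omega(|x-y|)+C|t-s|^{1/2}\qquad\text{on }\R^N\times[0,T].$$
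\end{itemize}
\end{Theorem}

We do not know whether uniqueness holds for \emph{every} Lipschitz continuous $\bar g$. It does hold for most of them in the sense of Baire.

\begin{Corollary}\label{generic}
Let $\mathcal G$ be the set of maps $\R\to[A,B]$ whose Lipschitz constant is at most a given number, with the topology of locally uniform convergence. For every $\bar g$ in a dense $G_\delta$ subset of $\mathcal G$, System \eqref{system} has exactly one solution for all $T>0$ and all $\kappa,u_0,v_0$ satisfying {\bf (A$^+$)}.
\end{Corollary}

The next result shows that (iv) is optimal, and that uniqueness of bounded solutions may fail as soon as \eqref{thin} does.

\begin{Theorem}\label{sharp}
\begin{itemize}
\item[(i)] For $N\ge2$ there are data satisfying {\bf (A$^+$)} for which neither modulus in Theorem \ref{main}(iv) can be replaced by one of smaller order.
\item[(ii)] For $N\ge1$ and any $\theta_0>0$, there are $T>0$ and data satisfying {\bf (A)}, with $\bar g\in\mathcal C^\infty$, $v_0=0$ and $\theta(0^+)\le\theta_0$, for which \eqref{system} has two different bounded solutions.
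\end{itemize}
\end{Theorem}

Here is the idea of the proof. The heat source is $-\kappa\,\partial_t{\bf 1}_{K(t)}$, so the temperature is controlled by the volume of the layers $K(t)\setminus K(t-h)$. A porosity argument, of a classical type (see \cite{mv}), bounds these volumes using only $A\le\bar g\le B$, and gives a H\"older estimate for $v$. A cone property then gives the sharp bounds. This second step adapts ideas of \cite{bclm,clm,sb}.

For uniqueness we write the difference of two temperatures as $-\kappa W_t$, as in Duvaut's treatment of the Stefan problem \cite{du}. The function $W$ is of order $\delta$, and $DW$ is of order $\omega(\delta)$. Along a trajectory, the accumulated difference of the velocities reduces to a Stieltjes integral $\int a\,dW$, where $a$ is a difference quotient of $\bar g$. We bound it by Young's method \cite{yo} and conclude with Osgood's lemma. This requires more time regularity than (iv) provides. We obtain it from a one-sided estimate (Proposition \ref{onesided}): the temperature created by the front may fall abruptly, but it cannot rise abruptly.

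Section \ref{sec:eik} deals with the eikonal equation and Section \ref{sec:heat} with the heat equation. Theorem \ref{main} and Corollary \ref{generic} are proved in Section \ref{sec:sys}, and Theorem \ref{sharp} in Section \ref{sec:ex}.

\medskip
\noindent{\bf Notations:} $B(x,r)$ and $\overline B(x,r)$ are the open and closed balls, $|E|$ is the Lebesgue measure of $E$, $d_H$ is the Hausdorff distance and $a\wedge b=\min(a,b)$. For $0<s\le t$ we put
$$\Omega(x,t;y,s)=\omega\big(|x-y|/\sqrt t\big)+\sqrt{(t-s)/t}.$$
Unless otherwise stated, $C$ depends only on $N,T,A,B$, on upper bounds for $|\kappa|$, $\|v_0\|_\infty$ and $\|\bar g'\|_\infty$, and on the constants in the hypotheses of the statement at hand. We often use that $\omega$ is increasing and that $\omega(\rho/\sqrt t)\le Ct^{-1/2}\omega(\rho)$ for $t\le T$.

\section{Representation formula and volume estimates for the eikonal equation}\label{sec:eik}

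In this section $u_0$ satisfies {\bf (A3)} and $c:\R^N\times(0,T]\to[A,B]$ is continuous. By a solution of
\begin{equation}\label{eik}
u_t=c(x,t)|Du|\quad\text{in }\R^N\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
we mean a bounded and uniformly continuous viscosity solution. We set $K(t)=\{u(\cdot,t)\ge0\}$ and define $\alpha\in(0,1/2)$ by
$$3^{2\alpha}=1+\big(A/(3B)\big)^N.$$
When indicated, we assume one or both of the following inequalities, for all $x,y\in\R^N$ and $0<s\le t\le T$:
\begin{align}
|c(x,t)-c(y,s)|&\le C_0\Big(\frac{|x-y|^2+t-s}{t}\Big)^\alpha,\label{cHolder}\\
|c(x,t)-c(y,s)|&\le C_1\,\Omega(x,t;y,s).\label{cLog}
\end{align}

\subsection{The representation formula}

A Lipschitz curve $\gamma$ is \emph{admissible} if $|\gamma'(s)|\le c(\gamma(s),s)$ a.e. The following is a variant of \cite[Proposition 2.2 and Lemma 2.3]{clm}, with essentially the same proof.

\begin{Proposition}\label{control}
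Assume \eqref{cLog}.
\begin{itemize}
\item[(i)] Equation \eqref{eik} has a unique solution, given by
\begin{equation}\label{value}
u(x,t)=\max\{u_0(\gamma(0))\,;\ \gamma\text{ admissible},\ \gamma(t)=x\}.
\end{equation}
The set $\{u=0\}$ is Lebesgue negligible in $\R^N\times(0,T)$.
\item[(ii)] Let $\mathcal X$ be the set of $1$-Lipschitz maps $X:[0,\infty)\to\R^N$ with $X(0)\in K_0$. For $X\in\mathcal X$, let $l_X$ be the solution of $l'=c(X(l),t)$, $l(0)=0$. Then $K(t)=\{X(l_X(t))\,;\ X\in\mathcal X\}$.
\item[(iii)] If velocities $c_n$ with values in $[A,B]$ satisfy \eqref{cLog} and converge to $c$ locally uniformly for $t>0$, and if $d_H(K_0^n,K_0)\to0$, then $\sup_td_H(K_n(t),K(t))\to0$.
\end{itemize}
\end{Proposition}

\begin{proof}
Admissible curves are the solutions of $\gamma'=c(\gamma,s)b(s)$ with $b$ measurable and $|b|\le1$. If $\tilde\gamma$ corresponds to the same $b$ and to another velocity $\tilde c$, then
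$$|\gamma'-\tilde\gamma'|\le|c-\tilde c|(\tilde\gamma,s)+Cs^{-1/2}\omega(|\gamma-\tilde\gamma|).$$
Since $s^{-1/2}$ is integrable and $\int_0^1d\rho/\omega(\rho)=\infty$, Osgood's lemma applies. The two curves are therefore uniformly close, independently of $b$, whenever they are close at one time and $\int|c-\tilde c|(\tilde\gamma,s)\,ds$ is small.

Call $U$ the right-hand side of \eqref{value}; the maximum is attained by Ascoli's theorem. The above remark shows that $U$ is uniformly continuous in space. It is so in time because $U(x,s)\le U(x,t)\le\max_{\overline B(x,B(t-s))}U(\cdot,s)$ for $s\le t$. Inf- and sup-convolution give Lipschitz velocities $A\le c_n^-\le c\le c_n^+\le B$ converging to $c$ locally uniformly for $t>0$. For these, the comparison principle and \eqref{value} are classical \cite[Chapter III]{bcd}. The corresponding solutions $u_n^\pm$ converge locally uniformly to $U$, by the same remark. Hence $U$ is a solution. Any solution lies between $u_n^-$ and $u_n^+$, so it equals $U$. The remark also gives (iii).

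Suppose $u(x,s)\ge0$ and $s<t$. Take an admissible curve from $K_0$ to $(x,s)$ and move its starting point slightly into $\{u_0>0\}$, keeping $b$. This gives points $y$ arbitrarily close to $x$ with $u(y,s)>0$, whence $u(x,t)>0$. So $u(x,\cdot)$ vanishes at most once, and (i) is proved.

Finally, $X\circ l_X$ is admissible. Conversely, if $\gamma$ is admissible and $l(s)=\int_0^sc(\gamma(\sigma),\sigma)\,d\sigma$, then $X=\gamma\circ l^{-1}$, extended by a constant, is $1$-Lipschitz and $l=l_X$. This proves (ii).
\end{proof}

\subsection{The minimal time function}

Let $u$ be any solution of \eqref{eik}. We do not assume \eqref{cHolder} or \eqref{cLog} here, because no such estimate is known at first for an arbitrary bounded solution of \eqref{system}. Define
$$z(x)=T\wedge\inf\{t\,;\ u(x,t)\ge0\}.$$
Suppose that $s<t$ and $A\le a\le c\le b\le B$ on $\overline B(x,2B(t-s))\times(s,t]$. Comparison in cones of dependence \cite[Chapter III]{bcd} and the Hopf--Lax formula for the constant velocities $a$ and $b$ give
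\begin{equation}\label{HL}
\max_{\overline B(x,a(t-s))}u(\cdot,s)\ \le\ u(x,t)\ \le\ \max_{\overline B(x,b(t-s))}u(\cdot,s).
\end{equation}
These inequalities remain true if $a$ is decreased or $b$ is increased.

\begin{Lemma}\label{mintime}
\begin{itemize}
\item[(i)] The map $z$ is $1/A$-Lipschitz, $T\wedge(d/B)\le z\le d/A$, and $K(t)=\{z\le t\}$ for $t<T$.
\item[(ii)] If $t=z(x)\in(0,T)$, there is an admissible curve $\gamma$, called an \emph{extremal}, with $\gamma(t)=x$ and $z(\gamma(s))=s$ on $[0,t]$.
\item[(iii)] $c(x,z(x))\,|Dz(x)|=1$ a.e. in $\{0<z<T\}$.
\item[(iv)] If $\{u=0\}$ is negligible, then $\{u(\cdot,t)=0\}=\{z=t\}$ for $0<t<T$.
\item[(v)] For two solutions, possibly with different data, and $t\le T$,
$$|z_1\wedge t-z_2\wedge t|\le A^{-1}\sup_{s\le t}d_H(K_1(s),K_2(s)).$$
\end{itemize}
\end{Lemma}

\begin{proof}
Item (i) follows from \eqref{HL} with $a=A$, $b=B$, and (v) follows from (i).

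For (ii), let $s<t$ and let $b$ be the supremum of $c$ on the cylinder above. By \eqref{HL} and the continuity of $z$, there is $y\in\overline B(x,b(t-s))$ with $z(y)=s$. Iterate this with time step $t/n$, interpolate linearly, and let $n\to\infty$ along a subsequence. The limit curve is admissible because $c$ is continuous.

For (iii), let $z$ be differentiable at $x$, with $t=z(x)$ and $c_0=c(x,t)$. Along an extremal, $h=z(x)-z(\gamma(t-h))\le c_0|Dz(x)|h+o(h)$. On the other hand, the first inequality in \eqref{HL} gives $z(y)\le t+|y-x|/c_0+o(|y-x|)$.

For (iv), $z(x)=t$ implies $u(x,t)=0$ by continuity. If $u(x,t)=0$ and $z(x)<t$, then \eqref{HL} gives $0\le u(x,z(x))\le u(y,s)\le u(x,t)=0$ on the nonempty open set where $|y-x|<A\min(s-z(x),t-s)$. This is excluded.
\end{proof}

\subsection{Volume of the layers}

For $0<t\le T$ and $h\ge0$, let
$$L(t,h)=\{y\,;\ z(y)>0,\ t-h\le z(y)<t\}.$$
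By Lemma \ref{mintime}(i), $L(t,h)\subset\Sigma(Bt)$. Our first bound requires no modulus of continuity for $c$.

\begin{Lemma}\label{porous}
For all $x$ and $r>0$, $\ |L(t,h)\cap B(x,r)|\le Cr^N(h/r+h/t)^{2\alpha}$.
\end{Lemma}

\begin{proof}
Suppose $3h\le t$. Let $y\in L(t,h)$, let $\gamma$ be an extremal ending at $y$, and set $L'=L(t,3h)\setminus L(t,h)$. The ball $B(\gamma(t-2h),Ah)$ lies in $L'\cap B(y,3Bh)$. So $L'$ fills at least the fraction $(A/(3B))^N$ of $B(y,3Bh)$. Integrating over $y\in L(t,h)\cap B(x,r)$ and using Fubini's theorem, we get
$$\big(A/(3B)\big)^N|L(t,h)\cap B(x,r)|\le|L'\cap B(x,r+3Bh)|.$$
Therefore
$$|L(t,h)\cap B(x,r)|\le3^{-2\alpha}|L(t,3h)\cap B(x,r+3Bh)|.$$
If $0<h\le r\wedge t$, apply this $k$ times, where $3^kh\le r\wedge t<3^{k+1}h$. The last radius is at most $(1+2B)r$, so we obtain the bound $C3^{-2\alpha k}r^N$, as required. The remaining cases are obvious.
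\end{proof}

The next lemma is a form of the interior cone property of \cite{bclm,clm}, with cones whose size is proportional to the elapsed time.

\begin{Lemma}\label{descent}
Assume \eqref{cHolder}. There are $\lambda\in(0,1/2)$ and a finite set $\mathcal N$ of unit vectors, depending only on $N,T,A,B,C_0$, such that for each $x\in\{0<z<T\}$ some $\nu\in\mathcal N$ satisfies
$$z(x+\rho\nu)\le z(x)-\frac{\rho}{2B}\qquad\text{for }0\le\rho\le A\lambda z(x).$$
\end{Lemma}

\begin{proof}
Let $t=z(x)$, $c_0=c(x,t)$, and let $\gamma$ be an extremal ending at $x$. For $h\le\lambda t$ we have $|c/c_0-1|\le e(h):=C(h/t)^\alpha$ on $\overline B(x,2Bh)\times[t-h,t]$, and $e(h)<1$ if $\lambda$ is small. Put
$$p(s)=-\frac{\gamma'(t-s)}{c_0},\qquad q(h)=\frac1h\int_0^hp(s)\,ds=\frac{\gamma(t-h)-x}{c_0h}.$$
Then $|p|\le1+e(h)$ on $[0,h]$. Also $|q(h)|\ge1-e(h)$, since otherwise \eqref{HL} would give $z(x)<t$. Hence, for $h/2\le h'\le h$,
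$$|q(h')-q(h)|^2\le\frac2h\int_0^h|p-q(h)|^2ds=2\Big(\frac1h\int_0^h|p|^2ds-|q(h)|^2\Big)\le8e(h).$$
Summing over dyadic scales, we get $|q(h)-q(\lambda t)|\le C\lambda^{\alpha/2}$ for all $h\le\lambda t$. Let $\mathcal N$ be an $A/(4B)$-net of the unit sphere. If $\lambda$ is small, one $\nu\in\mathcal N$ satisfies $|q(h)-\nu|\le A/(2B)$ for all these $h$. Since $z$ is $1/A$-Lipschitz,
$$z(x+c_0h\nu)\le z(\gamma(t-h))+c_0h/(2B)\le t-h/2.$$
Take $h=\rho/c_0$.
\end{proof}

From now on we write
$$\ep(t)=\sqrt t+\theta(Bt)^{1/N}.$$
This function is nondecreasing and bounded by $C$ on $(0,T]$, and \eqref{thin} means that $\ep(0^+)=0$.

\begin{Proposition}\label{layers}
Assume \eqref{cHolder}. Then
\begin{align}
|L(t,h)\cap B(x,r)|&\le Chr^{N-1}(1+r/t)&&\text{for all }r>0,\label{layer1}\\
|L(t,h)\cap B(x,r)|&\le Chr^{N-1}\ep(t)/\sqrt t&&\text{for }0<r\le\sqrt t.\label{layer2}
\end{align}
If $\partial K_0$ is contained in finitely many Lipschitz graphs, then $\ep(t)$ can be replaced by $\sqrt t$, with $C$ depending on $K_0$.
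\end{Proposition}

\begin{proof}
We claim that
\begin{equation}\label{layer0}
|L(t,h)\cap B(x,r)|\le Ch\big(r^{N-1}+t^{-1}|\Sigma(Bt)\cap B(x,2r)|\big).
\end{equation}
This is clear if $h>t/2$. Otherwise let $\ell=A\lambda t/2$. For $\nu\in\mathcal N$, let $L_\nu$ be the Borel set of points $y\in L(t,h)\cap B(x,r)$ such that $z(y+\rho\nu)\le z(y)-\rho/(2B)$ for $0\le\rho\le\ell$. By Lemma \ref{descent} these sets cover $L(t,h)\cap B(x,r)$.

Cut a line parallel to $\nu$ into half-open intervals of length $\ell$. Two points of $L_\nu$ in the same interval are at distance at most $2Bh$, because the values of $z$ at these points differ by at most $h$. It remains to count the intervals which meet $L_\nu$. If $r\le\ell$, there are at most three, and integration over the lines gives $|L_\nu|\le Chr^{N-1}$. If $r>\ell$, choose a point $y\in L_\nu$ in each of them. On the segment $[y,y+\ell\nu]$ we have $0<t/2-\ell/A\le z<t$, so it lies in $\Sigma(Bt)\cap B(x,2r)$. These segments overlap at most twice. Integration over the lines gives $|L_\nu|\le4Bh\ell^{-1}|\Sigma(Bt)\cap B(x,2r)|$, and \eqref{layer0} is proved.

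Inequality \eqref{layer1} follows at once. For $r\le\sqrt t$, we cover $B(x,2r)$ by boundedly many balls of radius $\sqrt{Bt}$ and get
$$|\Sigma(Bt)\cap B(x,2r)|\le C\min\big(r^N,\theta(Bt)t^{N/2}\big)\le Cr^{N-1}\theta(Bt)^{1/N}\sqrt t,$$
which gives \eqref{layer2}. In the case of Lipschitz graphs this volume is at most $Ctr^{N-1}$.
\end{proof}

\subsection{An approximate interior ball property}

When $c$ is $\mathcal C^{1,1}$ in space, $K(t)$ has the interior ball property \cite{cf}. Under \eqref{cLog} we show that it has interior balls of radius comparable to $r$, up to an error of order $r^3$ and a logarithm. This is closely related to the interior paraboloids of \cite{clm}. For $0<r\le\sqrt t/2$, set
$$\Lambda=\Lambda(r,t)=t^{-1/2}\log(2\sqrt t/r).$$
We shall assume that $\Lambda^2r\le\sigma_0$ for a small constant $\sigma_0\le1/8$. This implies $r\le\sigma_0t$ and $\Lambda r\le\sigma_0\sqrt T$. In particular $\sqrt t/r^2\le(\sqrt t/r)^3$, so \eqref{cLog} yields
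\begin{equation}\label{almostLip}
|c(y,s)-c(y',s)|\le C\Lambda\,(|y-y'|+r^2)\qquad\text{for }t/8\le s\le t.
\end{equation}

\begin{Lemma}\label{ball}
Assume \eqref{cLog}, and let $\sigma_0$ be small enough, depending on $T,A,B,C_1$. Let $t<T$, $r\le\sqrt t/2$, $\Lambda^2r\le\sigma_0$ and $s_0\in[t/4,t]$. Then each $p\in\partial K(s_0)$ belongs to a closed ball of radius $R=A^2r/(4B)$ on which $\dist(\cdot,K(s_0))\le C\Lambda^2r^3$.
\end{Lemma}

\begin{proof}
We have $z(p)=s_0$. Let $\gamma$ be an extremal ending at $p$, and set
$$s_1=s_0-r\ge t/8,\qquad\bar c(s)=c(\gamma(s),s),\qquad\nu=\frac1r\int_{s_1}^{s_0}\frac{\gamma'(s)}{\bar c(s)}\,ds.$$
The oscillation of $\bar c$ on $[s_1,s_0]$ is at most $C(\Lambda r+\sqrt{r/t})\le C\sqrt{\sigma_0}$. Moreover $|p-\gamma(s_1)|\ge Ar$, since $z$ is $1/A$-Lipschitz. So $A/(2B)\le|\nu|\le1$ if $\sigma_0$ is small.

For $|\xi|\le Ar$, consider on $[s_1,s_0]$ the curve $\tilde\gamma(s)=\gamma(s)+(s-s_1)\xi/r$, which ends at $p+\xi$. It satisfies
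$$|\tilde\gamma'|\le\frac{\bar c^2+|\tilde\gamma'|^2}{2\bar c}\le\bar c+\frac{\gamma'\cdot\xi}{\bar c\,r}+\frac{|\xi|^2}{2Ar^2}=:\tilde c,$$
and $\tilde c\ge A/2$. Let $m$ and $\tilde m$ be the primitives of $\bar c$ and $\tilde c$ vanishing at $s_1$. Then $|\tilde m-m|\le2|\xi|$. The map $X=\tilde\gamma\circ\tilde m^{-1}$, extended by the constant $p+\xi$, is $1$-Lipschitz.

Let $l$ solve $l'=c(X(l),s)$, $l(s_1)=0$. The curve $X\circ l$ is admissible and starts from $\gamma(s_1)$, so $X(l(s_0))\in K(s_0)$. Since $|X(l)-\gamma|\le|l-m|+3|\xi|$, inequality \eqref{almostLip} gives
$$|l'-m'|\le C\Lambda(|l-m|+|\xi|+r^2).$$
As $\Lambda r\le C$, Gronwall's lemma yields $|l-m|\le C\Lambda r(|\xi|+r^2)$. Using Young's inequality and $\Lambda\ge T^{-1/2}$, we get
$$\tilde m(s_0)-l(s_0)\le\nu\cdot\xi+\frac{|\xi|^2}{2Ar}+C\Lambda r(|\xi|+r^2)\le\nu\cdot\xi+\frac{|\xi|^2}{Ar}+C\Lambda^2r^3.$$
Now $\dist(p+\xi,K(s_0))\le(\tilde m(s_0)-l(s_0))^+$. The set where $\nu\cdot\xi+|\xi|^2/(Ar)\le0$ is a ball of radius $Ar|\nu|/2\ge R$, contained in $\overline B(0,Ar)$, with $0$ on its boundary. It contains a closed ball of radius $R$ through $0$.
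\end{proof}

\section{Representation and estimates for the temperature}\label{sec:heat}

Let $G$ be the heat kernel, extended by $0$ for nonpositive times, and let $V(\cdot,t)=G(\cdot,t)*v_0$. The function $V$ is uniformly continuous on $\R^N\times[0,T]$, and for $0<s\le t$,
\begin{equation}\label{free}
|V|\le C,\qquad|V(x,t)-V(y,s)|\le C\min\Big(1,\frac{|x-y|}{\sqrt t}+\frac{t-s}t\Big).
\end{equation}

\subsection{A dyadic decomposition}

Fix $\phi\in\mathcal C_c^\infty(B(0,1)\times(-1,1))$, equal to $1$ near the origin, such that $\phi_r(y,\tau)=\phi(y/r,\tau/r^2)$ is nondecreasing in $r$. Given $t\in(0,T]$, let $r$ run over the numbers $2^{-k}\sqrt t$, $k\ge0$, and write $G=\sum_rG_r$, where
$$G_{\sqrt t}=(1-\phi_{\sqrt t/2})\,G,\qquad G_r=(\phi_r-\phi_{r/2})\,G\quad\text{for }r\le\sqrt t/2.$$
For $r\le\sqrt t/2$ we have $G_r(y,\tau)=r^{-N}\psi(y/r,\tau/r^2)$, where $\psi\ge0$ is a fixed smooth function vanishing outside $B(0,1)\times(0,1)$.

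\begin{Lemma}\label{dyadic}
Let $\mu$ be a finite signed measure on $\R^N\times(0,T)$. Suppose that, for each $r=2^{-k}\sqrt t$,
$$|\mu|\big(B(x,r)\times[s-r^2,s)\big)\le m_r\,r^N\qquad\text{for }x\in\R^N,\ s\in[t/2,t].$$
Then the space-time convolutions $U_r=G_r*\mu$ are smooth and
\begin{equation}\label{pieces}
|U_r|+r|DU_r|+r^2|\partial_tU_r|\le Cm_r\qquad\text{on }\R^N\times[t/2,t].
\end{equation}
In each of the following two cases, $U=G*\mu$ is bounded by $CM$ on this strip, and for $s\in[t/2,t]$,
\begin{align*}
|U(x,t)-U(y,s)|&\le CM\Big(\frac{|x-y|^2+t-s}t\Big)^\alpha&&\text{if }m_r=M(r/\sqrt t)^{2\alpha},\\
|U(x,t)-U(y,s)|&\le CM\,\Omega(x,t;y,s)&&\text{if }m_r=Mr/\sqrt t.
\end{align*}
\end{Lemma}

Note that for $r=\sqrt t$ the hypothesis need only be checked at $s=t$.

\begin{proof}
For $r\le\sqrt t/2$, \eqref{pieces} follows from the form of $G_r$. For $r=\sqrt t$ and $\tau\le t$,
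$$\big(|G_r|+r|DG_r|+r^2|\partial_tG_r|\big)(y,\tau)\le Cr^{-N}e^{-|y|^2/(8r^2)},$$
and we sum over a lattice of balls of radius $r$ covering $\R^N$. From \eqref{pieces} we get $|U|\le C\sum_rm_r$ and
$$|U(x,t)-U(y,s)|\le C\sum_rm_r\Big[\min\Big(1,\frac{|x-y|}r\Big)+\min\Big(1,\frac{t-s}{r^2}\Big)\Big].$$
Split the two sums at $r=|x-y|$ and $r=\sqrt{t-s}$ respectively, and recall that $2\alpha<1$.
\end{proof}

\subsection{Representation and moduli of continuity}

To a solution of \eqref{eik} with minimal time function $z$ we associate the potential
$$P_z(x,t)=\int_{\{0<z<t\}}G(x-y,t-z(y))\,dy.$$
Thus $P_z=G*\mu_z$, where $\mu_z$ is the image of Lebesgue measure on $\{0<z<T\}$ under $y\mapsto(y,z(y))$. This measure is finite, and $\mu_z(E\times[t-h,t))=|L(t,h)\cap E|$.

\begin{Lemma}\label{moduli}
Let $0<s\le t\le T$.
\begin{itemize}
\item[(i)] We always have $0\le P_z\le C$ and
$$|P_z(x,t)-P_z(y,s)|\le C\big((|x-y|^2+t-s)/t\big)^\alpha.$$
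\item[(ii)] Under \eqref{cHolder}, $P_z(x,t)\le C\ep(t)$ and
$$|P_z(x,t)-P_z(y,s)|\le C\ep(t)\,\Omega(x,t;y,s).$$
If $\partial K_0$ is contained in finitely many Lipschitz graphs, then $\ep(t)$ can be replaced by $\sqrt t$, with $C$ depending on $K_0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Apply Lemma \ref{dyadic}. By Lemma \ref{porous} we may take $m_r=C(r+r^2/t)^{2\alpha}\le C(r/\sqrt t)^{2\alpha}$. Under \eqref{cHolder}, Proposition \ref{layers} allows $m_r=C\ep(t)r/\sqrt t$. This proves the sup bounds, and the other inequalities for $s\ge t/2$. For $s<t/2$ these follow from the sup bounds.
\end{proof}

\begin{Lemma}\label{repr}
Let $v$ be bounded and continuous for $t>0$, with $v(\cdot,0)=v_0$, and let $u$ solve \eqref{eik} with $c=\bar g(v)$. Then $(u,v)$ is a bounded solution of \eqref{system} if and only if $\{u=0\}$ is negligible and
\begin{equation}\label{vformula}
v=V-\kappa P_z.
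\end{equation}
\end{Lemma}

\begin{proof}
For a bounded solution, $\{u(\cdot,t)=0\}$ has finite $\Ha$ measure for a.e. $t$. So in both directions we may assume that $\{u=0\}$ is negligible. By Lemma \ref{mintime}(iii)--(iv) and the coarea formula, for every Borel function $\varphi\ge0$,
$$\int_0^T\!\!\int_{\{u(\cdot,t)=0\}}\varphi\,c\,d\Ha dt=\int_{\{0<z<T\}}\varphi(y,z(y))\,dy=\int\varphi\,d\mu_z.$$
Taking $\varphi=1/c$ shows that $\int_0^T\Ha(\{u(\cdot,t)=0\})\,dt$ is finite. The second equation of \eqref{system} reads $v_t-\Delta v=-\kappa\mu_z$. The function $V-\kappa P_z$ is a bounded solution of this equation. It has initial trace $v_0$, because $\|P_z(\cdot,t)\|_{L^1}=|\{0<z<t\}|\to0$. We conclude by uniqueness of bounded solutions of the heat equation.
\end{proof}

\subsection{A one-sided estimate in time}

\begin{Proposition}\label{onesided}
Assume \eqref{cHolder} and \eqref{cLog}. For $x\in\R^N$ and $0<h\le t\le T/2$,
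$$P_z(x,t)-P_z(x,t-h)\le C\,\frac ht\,\log^3\frac{2t}h.$$
\end{Proposition}

\begin{proof}
Since $P_z$ is bounded, we may assume $h\le t/2$. Let $P_r=G_r*\mu_z$. We claim that
\begin{equation}\label{claim}
\partial_tP_r(x,t')\le Ct^{-1}\log^2(2\sqrt t/r)\qquad\text{for }t'\in[t/2,t].
\end{equation}
As $|P_r|\le Cr/\sqrt t$ by \eqref{layer2} and \eqref{pieces}, the claim gives
$$P_z(x,t)-P_z(x,t-h)\le C\sum_{k\ge0}\min\Big(2^{-k},(k+1)^2\frac ht\Big)\le C\,\frac ht\log^3\frac{2t}h.$$
By \eqref{layer1} and \eqref{pieces}, $|\partial_tP_r|\le C(1/r+1/t)$. This proves \eqref{claim} if $r=\sqrt t$ or if $\Lambda^2r>\sigma_0$. So we assume $r\le\sqrt t/2$ and $\Lambda^2r\le\sigma_0$, and we have to show that $\partial_tP_r(x,t')\le C\Lambda^2$. Set $s_0=t'-2r^2$ and $c_0=c(x,t')$. If $\sigma_0$ is small, then $s_0\ge t/4$.

\smallskip
\emph{Step 1: replacing $z$ by a distance function.} Let $\rho=\dist(\cdot,K(s_0))$, and let $E$ be the closure of the set of centres of the balls given by Lemma \ref{ball}. Define $\tilde\rho=0$ on $K(s_0)$ and $\tilde\rho=(\dist(\cdot,E)-R)^+$ elsewhere. The balls cover $\partial K(s_0)$ and stay within $C\Lambda^2r^3$ of $K(s_0)$. Hence $\tilde\rho$ is continuous and
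$$\tilde\rho\le\rho\le\tilde\rho+C\Lambda^2r^3.$$
Put $\tilde z=s_0+\tilde\rho/c_0$.

By \eqref{cLog} and \eqref{almostLip}, the infimum $a$ and the supremum $b$ of $c$ on $\overline B(x,r+4Br^2)\times[s_0,t']$ satisfy $b-a\le C\Lambda r$. For $y\in B(x,r)$ and $s\in(s_0,t']$, \eqref{HL} gives
$$\rho(y)\le a(s-s_0)\ \Longrightarrow\ z(y)\le s\ \Longrightarrow\ \rho(y)\le b(s-s_0).$$
Denoting by $\Pi$ the projection of $\R$ onto $[s_0,t']$, we deduce that $\Pi(s_0+\rho/b)\le\Pi z\le\Pi(s_0+\rho/a)$. Consequently
\begin{equation}\label{zclose}
|\Pi z-\Pi\tilde z|\le C\Lambda r^3+C\Lambda^2r^3\le C\Lambda^2r^3\qquad\text{in }B(x,r).
\end{equation}

The kernel $G_r(x-y,t'-s)$ and its derivatives vanish unless $y\in B(x,r)$ and $s_0+r^2<s<t'$. In particular they do not change when $s$ is replaced by $\Pi s$. For $s=z(y)$ or $s=\tilde z(y)$, they vanish outside a set
$$S=\{y\in B(x,r)\,;\ 0<\rho(y)\le Cr^2\}.$$
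Since $z$ is Lipschitz, $S\subset L(s_0+C'r^2,C'r^2)$ for a constant $C'$, and $s_0+C'r^2\le T$ if $\sigma_0$ is small. So $|S|\le Cr^{N+1}$ by \eqref{layer1}. With \eqref{zclose} and $|\partial_t^2G_r|\le Cr^{-N-4}$ we obtain
\begin{equation}\label{replace}
\partial_tP_r(x,t')\le\int_{\R^N}\partial_tG_r(x-y,t'-\tilde z(y))\,dy+C\Lambda^2.
\end{equation}

\smallskip
\emph{Step 2: integration by parts.} In the open set $\mathcal O=\{\tilde\rho>0\}$, the function $\dist(\cdot,E)$ is an infimum of functions $|\cdot-e|$ whose Laplacian is at most $(N-1)/R$. Thus $|D\tilde z|=1/c_0$ a.e. in $\mathcal O$, and $\Delta\tilde z\le C/r$ in $\mathcal O$ in the sense of distributions. The function $\Psi(y)=G_r(x-y,t'-\tilde z(y))$ is nonnegative, Lipschitz and compactly supported in $\mathcal O$. With the derivatives of $G_r$ evaluated at $(x-y,t'-\tilde z(y))$, we have $D\Psi=-DG_r-\partial_tG_r\,D\tilde z$. Taking the scalar product with $c_0^2D\tilde z$ and integrating,
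\begin{align*}
\int\partial_tG_r\,dy&=-c_0^2\int_{\mathcal O}D\tilde z\cdot(D\Psi+DG_r)\,dy\\
&\le C\int_S\Big(\frac\Psi r+|DG_r|\Big)dy\le Cr^{-N-1}|S|\le C.
\end{align*}
Together with \eqref{replace}, this proves \eqref{claim}.
\end{proof}

\subsection{The time-integrated difference of two potentials}

\begin{Lemma}\label{Wlemma}
Let $u_1,u_2$ solve \eqref{eik} with the same $u_0$ and with velocities satisfying \eqref{cHolder}. Let $\delta$ be nondecreasing, with $d_H(K_1(t),K_2(t))\le\delta(t)$. Then
$$W(x,t)=\int_0^t(P_{z_1}-P_{z_2})(x,s)\,ds$$
is Lipschitz continuous, of class $\mathcal C^1$ for $t>0$, and
\begin{equation}\label{DW}
|DW(x,t)|\le Ct^{-1/2}\omega(\delta(t)).
\end{equation}
Moreover, if $0\le s<t\le T$ and $|x-y|\le B(t-s)$, then
\begin{equation}\label{Wincr}
|W(x,t)-W(y,s)|\le C\ep(t)\,\delta(t)\sqrt{(t-s)/t}.
\end{equation}
\end{Lemma}

\begin{proof}
By Fubini's theorem,
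\begin{equation}\label{primitive}
\int_0^tP_z(x,s)\,ds=\int_0^t\!\!\int_{\R^N}G(x-y,t-s)\big({\bf 1}_{\{z<s\}}-{\bf 1}_{K_0}\big)(y)\,dy\,ds.
\end{equation}
So $W=G*\chi$, where $\chi(\cdot,s)={\bf 1}_{\{z_1<s\}}-{\bf 1}_{\{z_2<s\}}$ for $0<s<T$. We claim that Lemma \ref{dyadic} applies to $\chi\,dy\,ds$ with
$$m_r=C\min\big(r^2,\ \ep(t)\delta(t)\,r/\sqrt t\big).$$
The first bound holds because $|\chi|\le1$. By Lemma \ref{mintime}(v), $\chi(\cdot,s)$ vanishes outside the union of the layers $L_1(s,\delta(s)/A)$ and $L_2(s,\delta(s)/A)$ of the two solutions. If $r\le\sqrt t/2$, only times $s\in[t/4,t]$ are involved, and \eqref{layer2} gives the second bound. If $r=\sqrt t$, we use instead
$$\int_0^t|\chi(\cdot,s)|\,ds=|z_1\wedge t-z_2\wedge t|\le A^{-1}\delta(t){\bf 1}_{\Sigma(Bt)}$$
and $|\Sigma(Bt)\cap B(x,\sqrt t)|\le C\ep(t)t^{N/2}$. The claim is proved.

The series $\sum_rDW_r$ thus converges uniformly on $\R^N\times[t/2,t]$, and $|DW|\le C\sum_r\min(r,\delta(t)/\sqrt t)$ there. This shows that $DW$ is continuous and bounded, and it gives \eqref{DW}. The derivative $W_t=P_{z_1}-P_{z_2}$ is bounded and continuous for $t>0$. If $|x-y|\le B(t-s)$, then $\Omega(x,t;y,s)\le C\sqrt{(t-s)/t}$, so Lemma \ref{dyadic} gives \eqref{Wincr} for $s\ge t/2$. It also gives $|W(\cdot,t)|\le C\ep(t)\delta(t)$ for every $t$, which settles the case $s<t/2$.
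\end{proof}

\section{Stability, existence and uniqueness for the system \eqref{system}}\label{sec:sys}

\subsection{Stability of the potential}

\begin{Lemma}\label{stab}
In the setting of Proposition \ref{control}(iii), assume also that ${\bf 1}_{K_0^n}\to{\bf 1}_{K_0}$ a.e. Then $z_n\to z$ uniformly, and $P_{z_n}\to P_z$ locally uniformly in $\R^N\times(0,T]$.
\end{Lemma}

\begin{proof}
The first assertion follows from Lemma \ref{mintime}(v). The graph of $z$ is negligible, so \eqref{primitive} and dominated convergence show that the time primitives of $P_{z_n}$ converge pointwise to that of $P_z$. By Lemma \ref{moduli}(i), the sequence $(P_{z_n})$ is bounded and locally equicontinuous. Its only possible cluster point is therefore $P_z$.
\end{proof}

\subsection{Proof of Theorem \ref{main}: existence and regularity}

By \eqref{free} and Lemma \ref{moduli}(i), there is $M_0\ge1$ such that, for any solution of \eqref{eik}, the function $w=V-\kappa P_z$ satisfies
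\begin{equation}\label{V1}
|w|\le M_0,\qquad|w(x,t)-w(y,s)|\le M_0\Big(\frac{|x-y|^2+t-s}t\Big)^\alpha
\end{equation}
for $0<s\le t\le T$. By Lemma \ref{moduli}(ii), there is $M_1$ such that, whenever the velocity satisfies \eqref{cHolder} with $C_0=\|\bar g'\|_\infty M_0$, we also have
\begin{equation}\label{V2}
|w(x,t)-w(y,s)|\le M_1\,\Omega(x,t;y,s).
\end{equation}
Neither constant depends on $u_0$. Let $\mathcal V$ be the set of functions on $\R^N\times(0,T]$ satisfying \eqref{V1} and \eqref{V2}. It is convex, and compact for locally uniform convergence.

For $w\in\mathcal V$, the velocity $c=\bar g(w)$ satisfies \eqref{cHolder} and \eqref{cLog}. Let $u$ be given by Proposition \ref{control}, and set $\Phi(w)=V-\kappa P_z$. The map $\Phi$ sends $\mathcal V$ into itself, and it is continuous by Lemma \ref{stab}. The Schauder--Tychonoff theorem provides a fixed point, which yields a bounded solution by Lemma \ref{repr}. Conversely, the temperature of any bounded solution satisfies \eqref{vformula}, hence \eqref{V1}, hence \eqref{V2}. This proves (i). It also shows that \emph{every bounded solution comes from a fixed point of $\Phi$ in $\mathcal V$}, so that all the results of Sections \ref{sec:eik} and \ref{sec:heat} apply to it.

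If \eqref{thin} holds, then $\|P_z(\cdot,t)\|_\infty\le C\ep(t)\to0$ as $t\to0$. Together with (i), this makes $v$ uniformly continuous. Conversely, if $v$ is uniformly continuous and $\kappa\ne0$, then $\|P_z(\cdot,t)\|_\infty\to0$ by \eqref{vformula}. Since $0<z\le t$ on $\Sigma(At)$,
$$P_z(x,2t)\ge(8\pi t)^{-N/2}e^{-A/4}\,\big|\Sigma(At)\cap B(x,\sqrt{At})\big|,$$
and \eqref{thin} follows. This proves (ii).

If $v_0$ is Lipschitz, then $V$ is Lipschitz in space and $1/2$-H\"older in time on $\R^N\times[0,T]$. So (iv) follows from \eqref{vformula} and the last sentence of Lemma \ref{moduli}.\qed

\subsection{Proof of Theorem \ref{main}: uniqueness}

Let $(u_k,v_k)$, $k=1,2$, be two solutions with the same data, and set $c_k=\bar g(v_k)$. Here $C$ may also depend on $\beta$ and on the $\mathcal C^{1,\beta}$ norm of $\bar g$ on $[-M_0,M_0]$. For $X\in\mathcal X$, let $l_X^k$ be the function associated with $c_k$ in Proposition \ref{control}(ii). Define
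$$\delta(t)=\sup_{s\le t}\ \sup_{X\in\mathcal X}|l_X^1(s)-l_X^2(s)|,\qquad\eta(t)=\sup_{0<s\le t}\frac{\delta(s)}{\sqrt s}.$$
We have $\delta(t)\le Bt$, so $\eta$ is finite. By Proposition \ref{control}(ii), $d_H(K_1(t),K_2(t))\le\delta(t)$. Hence Lemma \ref{Wlemma} applies, and $v_1-v_2=-\kappa W_t$.

\smallskip
\emph{Step 1: reduction to a Stieltjes integral.} Fix $X\in\mathcal X$ and $t\le T/2$. The curve $\gamma=X\circ l_X^1$ is $B$-Lipschitz. By \eqref{cLog} for $c_2$,
$$|l_X^1(t)-l_X^2(t)|\le\Big|\int_0^t(c_1-c_2)(\gamma(s),s)\,ds\Big|+C\int_0^t\frac{\omega(\delta(s))}{\sqrt s}\,ds.$$
Put
$$a(s)=\int_0^1\bar g'\big((\sigma v_1+(1-\sigma)v_2)(\gamma(s),s)\big)\,d\sigma,\qquad Y(s)=W(\gamma(s),s).$$
The function $a$ is bounded and continuous on $(0,T]$, and $Y$ is Lipschitz with $Y(0)=0$. For a.e. $s$,
$$(c_1-c_2)(\gamma(s),s)=-\kappa\,a(s)\big(Y'(s)-\gamma'(s)\cdot DW(\gamma(s),s)\big).$$
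Using \eqref{DW}, we obtain
\begin{equation}\label{reduction}
|l_X^1(t)-l_X^2(t)|\le C\Big|\int_0^ta\,Y'\,ds\Big|+C\int_0^t\frac{\omega(\delta(s))}{\sqrt s}\,ds.
\end{equation}

\smallskip
\emph{Step 2: the variation of $a$ on a grid.} Let $n=2^j$, $t_i=it/n$, $a_i=a(t_i)$ and $Y_i=Y(t_i)$. We claim that
\begin{equation}\label{variation}
\sum_{i=1}^{n-1}|a_{i+1}-a_i|\le Cn^{1-\beta}\log^4(2n).
\end{equation}
Fix $k$ and let $p_i=P_{z_k}(\gamma(t_i),t_i)$. We have $|\gamma(t_{i+1})-\gamma(t_i)|/\sqrt{t_i}\le B\sqrt T/i$. Proposition \ref{onesided} in time and Lemma \ref{moduli}(ii) in space give
$$p_{i+1}-p_i\le C\,i^{-1}\log^3(2i).$$
Since the $p_i$ are bounded,
$$\sum_{i=1}^{n-1}|p_{i+1}-p_i|=2\sum_{i=1}^{n-1}(p_{i+1}-p_i)^+-(p_n-p_1)\le C\log^4(2n).$$
By \eqref{free}, the corresponding increments of $V$ are at most $C/i$ in absolute value. So the increments $\Delta_i^k=v_k(\gamma(t_{i+1}),t_{i+1})-v_k(\gamma(t_i),t_i)$ satisfy $\sum_i|\Delta_i^k|\le C\log^4(2n)$. As $|a_{i+1}-a_i|\le C(|\Delta_i^1|^\beta+|\Delta_i^2|^\beta)$, H\"older's inequality gives \eqref{variation}.

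\smallskip
\emph{Step 3: Young's argument.} The sums $S_j=\sum_{i=1}^na_i(Y_i-Y_{i-1})$ tend to $\int_0^taY'\,ds$ by dominated convergence. By \eqref{Wincr},
$$|Y_i-Y_{i-1}|\le C\ep(t_i)\frac{\delta(t_i)}{\sqrt{t_i}}\sqrt{t/n}\le C\ep(t)\eta(t)\sqrt{t/n}.$$
In particular $|S_0|\le C\ep(t)\eta(t)\sqrt t$. For $j\ge1$,
$$S_{j-1}-S_j=\sum_{i\text{ odd}}(a_{i+1}-a_i)(Y_i-Y_{i-1}),$$
so \eqref{variation} gives
$$|S_{j-1}-S_j|\le C(j+1)^4\,2^{j(1/2-\beta)}\,\ep(t)\eta(t)\sqrt t.$$
These bounds are summable because $\beta>1/2$. Therefore
\begin{equation}\label{young}
\Big|\int_0^ta\,Y'\,ds\Big|\le C\ep(t)\eta(t)\sqrt t.
\end{equation}

\smallskip
\emph{Step 4: uniqueness for a short time.} Combine \eqref{reduction} and \eqref{young}. The resulting bound is independent of $X$ and nondecreasing in $t$, so it bounds $\delta(t)$. Dividing by $\sqrt t$,
$$\frac{\delta(t)}{\sqrt t}\le C\ep(t)\eta(t)+C\int_0^1\frac{\omega(\delta(\sigma t))}{\sqrt\sigma}\,d\sigma.$$
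The right-hand side is again nondecreasing in $t$, so it bounds $\eta(t)$. By \eqref{thin} there is $t_*\in(0,T/2]$ with $C\ep(t_*)\le1/2$. For $t\le t_*$ we absorb the first term and find
$$\delta(t)\le\sqrt t\,\eta(t)\le2C\int_0^t\frac{\omega(\delta(s))}{\sqrt s}\,ds.$$
By Osgood's lemma, $\delta=0$ on $[0,t_*]$. Then $z_1\wedge t_*=z_2\wedge t_*$. So $v_1=v_2$ up to time $t_*$ by \eqref{vformula}, and $u_1=u_2$ up to time $t_*$ by \eqref{value}.

\smallskip
\emph{Step 5: continuation.} Let $[0,t_0]$ be the largest interval on which the two solutions coincide. Then $t_0>0$; suppose that $t_0<T$. By Lemma \ref{mintime}, $\{u_1(\cdot,t_0)=0\}=\{z_1=t_0\}$ is the boundary of $\{u_1(\cdot,t_0)>0\}=\{z_1<t_0\}$. So the common data at time $t_0$ satisfy {\bf (A)}. For small $\rho$,
$$\{0<\dist(\cdot,K_1(t_0))\le\rho\}\subset L_1(t_0+2\rho/A,\,2\rho/A).$$
By \eqref{layer1}, the part of this set in any ball of radius $\sqrt\rho$ has measure at most $C\rho^{N/2}(\sqrt\rho+\rho/t_0)$. Thus $K_1(t_0)$ satisfies \eqref{thin}. Steps 1--4, applied from time $t_0$, contradict the choice of $t_0$. This proves (iii).\qed

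\subsection{Proof of Corollary \ref{generic}}

The space $\mathcal G$ is compact and metrizable. For a rational $T>0$ and an integer $k\ge1$, consider the data such that $|\kappa|$, $\|v_0\|_\infty$ and $\|Dv_0\|_\infty$ are at most $k$, and $K_0=E+\overline B(0,1/k)$ for a nonempty compact set $E\subset\overline B(0,k)$. Let $F_{k,T}$ be the set of $\bar g\in\mathcal G$ for which some such data admit two solutions on $[0,T]$ with $\|z_1-z_2\|_\infty\ge1/k$. By \eqref{vformula} and \eqref{value}, a solution is determined by the data and $z$. So if uniqueness fails for $\bar g$ and some data satisfying {\bf (A$^+$)}, then $\bar g$ belongs to some $F_{k,T}$.

Each $F_{k,T}$ is closed. Indeed, let $\bar g_n\in F_{k,T}$ tend to $\bar g$. Along a subsequence, $\kappa_n$ converges, $v_0^n$ converges locally uniformly, and $d_H(E_n,E)\to0$ for some $E$. The constants $M_0,M_1$ can be chosen independent of $n$, so we may assume that the two temperatures converge in $\mathcal V$. Let $u_0=\max(-1,1/k-\dist(\cdot,E))$, so that $K_0=E+\overline B(0,1/k)$. The set $\{\dist(\cdot,E)=1/k\}$ is negligible, hence ${\bf 1}_{K_0^n}\to{\bf 1}_{K_0}$ a.e. By Lemmas \ref{stab} and \ref{repr} and Theorem \ref{main}(ii), the limits are solutions for the limit data, with $\|z_1-z_2\|_\infty\ge1/k$.

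By Theorem \ref{main}(iii), $F_{k,T}$ contains no smooth function. As smooth functions are dense in $\mathcal G$, it has empty interior. Baire's theorem completes the proof.\qed

\section{Optimality of the results}\label{sec:ex}

In both examples $\kappa=-1$ and $v_0=0$, so that $v=P_z$. We take $u_0=\dist(\cdot,\R^N\setminus K_0)-(d\wedge1)$, which satisfies {\bf (A3)} when $K_0$ is the closure of its interior.

\subsection{Proof of Theorem \ref{sharp}(i)}

Let $\bar g\equiv1$, $T=1$ and
$$K_0=\{x\in[-9,9]^N\,;\ x_1\wedge x_2\le-1\}+\overline B(0,1).$$
Then $z=d\wedge1$, and $d(y)=(y_1\wedge y_2)^+$ in $[-8,8]^N$. Hence, in $[-4,4]^N\times[0,1]$, $v$ differs by a Lipschitz function from the potential of $(y_1\wedge y_2)^+$, which is
$$Q(x,t)=\int_0^t\big[k_{t-s}(x_1-s)F_{t-s}(x_2-s)+k_{t-s}(x_2-s)F_{t-s}(x_1-s)\big]\,ds.$$
Here $k_\tau$ is the one-dimensional heat kernel and $F_\tau(\xi)=\int_{-\infty}^\xi k_\tau$. Keeping only $s\le t/2$, we get $Q(0,t)\ge\sqrt t/C$. So the modulus in time is optimal.

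For $0\le\rho<1$, let
$$f(\rho)=Q((1+\rho,1+\rho,0,\dots,0),1)=2\int_0^1(k_\tau F_\tau)(\rho+\tau)\,d\tau.$$
We have $k_\tau(\rho+\tau)^2\ge1/(C\tau)$ for $\rho^2\le\tau\le1$. We also have $|k_\tau'(\rho+\tau)|\le C(\rho\tau^{-3/2}e^{-\rho^2/(4\tau)}+\tau^{-1/2})$, whose integral over $(0,1)$ is bounded independently of $\rho$. Thus $f'(\rho)\ge C^{-1}\log(1/\rho)-C$, and $f(\rho)-f(0)\ge\omega(\rho)/C$ for small $\rho$. So the modulus in space is optimal.\qed

\subsection{Proof of Theorem \ref{sharp}(ii)}

We use a crystal with small holes accumulating at the origin. In one solution the holes close slowly and their heat diffuses away. In the other, each generation of holes closes fast enough to heat the next one.

Let $M=2^{n_0}$ be large. For $n\ge n_0$, set $r_n=2^{-n}$, $w_n=Mr_n^2$ and $Q_n=[r_n,2r_n]^N$. Divide $Q_n$ into cubes of side $w_n$, and let $H_n$ be the union of the concentric open cubes of side $w_n/2$, which we call holes. The compact set
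$$K_0=[-2,2]^N\setminus\bigcup_{n\ge n_0}H_n$$
is the closure of its interior.

We first estimate $|\Sigma(\rho)\cap B(x,\sqrt\rho)|$ for small $\rho$, with constants depending only on $N$. The exterior of $[-2,2]^N$ contributes at most $C\rho^{(N+1)/2}$. The cubes $Q_n$ with $r_n\le M^{-1/4}\sqrt\rho$ have total volume at most $CM^{-1/4}\rho^{N/2}$. There are at most $C\log(M/\rho)$ other indices $n$, and they satisfy $w_n\ge M^{1/2}\rho$. The faces of the holes in $Q_n$ lie in $N$ families of parallel hyperplanes with spacing $w_n/2$, so $Q_n$ contributes at most $C\rho^{N/2}(\sqrt\rho+\rho/w_n)$. Summing and letting $\rho\to0$, we get
$$\theta(0^+)\le CM^{-1/4}.$$

Set $v_*=\frac12(4\pi)^{-N/2}4^{-N}e^{-4N}$. Lemma \ref{moduli}(ii), applied with $c\equiv1$ and $A=B=T=1$, shows that the front of speed $1$ has potential at most $C(\sqrt t+\theta(t)^{1/N})$, where $C$ depends only on $N$. Fix $M$, and then $T\le1$, so that $\theta(0^+)\le\theta_0$ and this potential is at most $v_*$ on $[0,T]$. Choose a smooth $\bar g:\R\to[1,M]$ with
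$$\bar g=1\ \text{ on }(-\infty,v_*],\qquad\bar g=M\ \text{ on }[2v_*,\infty).$$
By Lemma \ref{repr}, the front of speed $1$ gives a bounded solution with $v\le v_*$.

Now let $\mathcal V$ and $\Phi$ be as in Section \ref{sec:sys} for these data. Fix $n_1\ge n_0$ with $r_{n_1}^2<T$, and let
$$\mathcal V'=\{w\in\mathcal V\,;\ w\ge2v_*\text{ on }Q_n\times[r_n^2/2,r_n^2]\text{ for all }n\ge n_1\}.$$
This set is convex and compact, and it contains the constant $2v_*$. We claim that $\Phi(\mathcal V')\subset\mathcal V'$. Let $w\in\mathcal V'$ and $n\ge n_1$. A point of $H_n$ lies within $w_n/4$ of the boundary of its hole. An admissible curve can wait on that boundary until time $r_n^2/2$ and then reach the point at speed $M$, in a further time at most $r_n^2/4$. Thus $0<z\le r_n^2$ on $H_n$ for every $n\ge n_1$. For $(x,t)\in Q_n\times[r_n^2/2,r_n^2]$ and $y\in H_{n+1}$, it follows that $r_n^2/4\le t-z(y)\le r_n^2$. Since $|x-y|^2\le4Nr_n^2$ and $|H_{n+1}|=4^{-N}r_n^N$,
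$$\Phi(w)(x,t)=P_z(x,t)\ge(4\pi r_n^2)^{-N/2}e^{-4N}|H_{n+1}|=2v_*.$$
This proves the claim. The Schauder--Tychonoff theorem gives a fixed point in $\mathcal V'$. It yields a second bounded solution, whose temperature reaches $2v_*$.\qed

\begin{thebibliography}{99}

\bibitem{acm} O. Alvarez, P. Cardaliaguet and R. Monneau, \emph{Existence and uniqueness for dislocation dynamics with nonnegative velocity}, Interfaces Free Bound. 7 (2005), 415--434.

\bibitem{bcd} M. Bardi and I. Capuzzo-Dolcetta, \emph{Optimal control and viscosity solutions of Hamilton--Jacobi--Bellman equations}, Birkh\"auser, 1997.

\bibitem{bclm} G. Barles, P. Cardaliaguet, O. Ley and A. Monteillet, \emph{Uniqueness results for nonlocal Hamilton--Jacobi equations}, J. Funct. Anal. 257 (2009); arXiv:0803.2480.

\bibitem{blm} G. Barles, O. Ley and H. Mitake, \emph{Short time uniqueness results for solutions of nonlocal and non-monotone geometric equations}, Math. Ann. 352 (2012); arXiv:1005.5597.

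\bibitem{bcs} M. Burger, V. Capasso and C. Salani, \emph{Modelling multi-dimensional crystallization of polymers in interaction with heat transfer}, Nonlinear Anal. Real World Appl. 3 (2002), 139--160.

\bibitem{cf} P. Cannarsa and H. Frankowska, \emph{Interior sphere property of attainable sets and time optimal control problems}, ESAIM Control Optim. Calc. Var. 12 (2006), 350--370.

\bibitem{clm} P. Cardaliaguet, O. Ley and A. Monteillet, \emph{Viscosity solutions for a polymer crystal growth model}, Indiana Univ. Math. J. 60 (2011); statement numbers refer to arXiv:1003.1059.

\bibitem{du} G. Duvaut, \emph{R\'esolution d'un probl\`eme de Stefan (fusion d'un bloc de glace \`a z\'ero degr\'e)}, C. R. Acad. Sci. Paris S\'er. A 276 (1973), 1461--1463.

\bibitem{fv} A. Friedman and J. J. L. Vel\'azquez, \emph{A free boundary problem associated with crystallization of polymers in a temperature field}, Indiana Univ. Math. J. 50 (2001), 1609--1649.

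\bibitem{mv} O. Martio and M. Vuorinen, \emph{Whitney cubes, $p$-capacity, and Minkowski content}, Exposition. Math. 5 (1987), 17--40.

\bibitem{sb} B. Su and M. Burger, \emph{Global weak solutions of non-isothermal front propagation problem}, Electron. Res. Announc. Amer. Math. Soc. 13 (2007), 46--52.

\bibitem{yo} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

\end{thebibliography}

\end{document}
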